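\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Densities on Manifolds for Nonlinear Fixed Points]{Solutions to Multivariate Nonlinear Stochastic Fixed Point Equations Have Densities on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic fixed point equations in $\R^d$ whose right-hand side is a random, continuously differentiable function of independent copies of the unknown. Suppose that the derivative in one copy is invertible, and that with positive probability so is the derivative in a second copy. We prove that every solution is then a rectifiable measure of integer dimension. If the equation is real analytic, every solution has a density on a countable union of analytic submanifolds. Hence it has a Lebesgue density if and only if it charges no analytic hypersurface. No contraction, no moments and no regularity of the noise are assumed. Applications include belief propagation with any number of colors and complex Green functions of random trees.
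\end{abstract}

\maketitle

\section{Introduction}

Many limit laws of random recursive structures are known only through an equation that they satisfy. The Quicksort limit \cite{Roe91} is a classical case, and the survey \cite{AB05} collects many others. One of the first questions about such a law is whether it has a density. The noise in the equation is often discrete, so that any regularity has to come from the recursion itself.

For affine equations $X\eqd\sum_j A_jX^{(j)}+b$, where the $X^{(j)}$ are independent copies of $X$, there is a well developed theory. Liu \cite{Liu01} and Fill and Janson \cite{FJ00} treated real equations, Damek and Mentemeier \cite{DM18} complex ones, and Mei and Liu \cite{ML24} equations with nonnegative matrices. Leckey \cite{Le16} obtained smooth densities for systems in $\R^d$. He assumes quantitative invertibility of two of the matrices, and that the solution lies in no hyperplane. These works rely on the fact that an affine equation turns into a product formula for characteristic functions.

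The equations of belief propagation, of random operators on trees and of random networks are nonlinear, and they have no such closed formula. Some scalar equations have been examined individually, such as the one for the conductance of a Galton--Watson tree \cite{LPP97,Pe01} and the one for the marginals of random $2$-SAT \cite{MNZ24}. Our main concern is the case $d\geq2$, where a further difficulty appears: a solution may live on a curved set of lower dimension. For instance, if $C$ is Cauchy distributed, then
\begin{equation}\label{ex}
X=\big(e^{C},e^{\sqrt2\,C}\big)\quad\text{solves}\quad X\eqd\sqrt{X^{(1)}X^{(2)}}\quad\text{(coordinatewise)}.
\end{equation}
This solution lies in no line, and yet it has no planar density. So one first has to find out what the solutions can look like. Without branching they include self-similar measures of non-integer dimension.

Our main result (Theorem~\ref{main}) answers this question for all equations
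\[
X\eqd F_\xi\big(X^{(1)},X^{(2)},\ldots\big)
\]
in which $F_\xi$ is a random $\mathcal C^1$ map, its derivative in the first argument is invertible, and with positive probability so is its derivative in the second. Every solution has an integer dimension $k$ and a density on countably many $k$-dimensional Lipschitz graphs, and its tangent planes are preserved by the equation. If $F_\xi$ is real analytic, the graphs can be replaced by analytic manifolds. Thus the hyperplanes of the affine theory become analytic hypersurfaces, and there is no other obstruction to a Lebesgue density. The theorem applies to all solutions, whether or not they are unique or attracting. Under uniform bounds on the derivatives, a Lebesgue density is automatically infinitely differentiable (Theorem~\ref{smooth}). We know of no earlier general result on densities for nonlinear branching equations in higher dimensions.

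The following examples are worked out in Section~\ref{sec:app}.
\begin{itemize}
\item \textbf{Belief propagation.} Colors are broadcast down a Galton--Watson tree and the color of the root is to be inferred from a distant generation \cite{MM06,Sly11}. For two colors the nontrivial symmetric fixed point is unique \cite{YP22}, but that theorem does not describe its structure. We show that for every positive invertible channel the limiting posterior has a density on countably many parallel exponential families. For the Potts channel with any number of colors, every nontrivial fixed point has a density on the whole simplex.
\item \textbf{Green functions.} Apart from explicit degenerate cases, the Green function of a Schr\"odinger operator on a Galton--Watson tree has a density in the complex plane. The potential may have any law, and real energies in the regime of extended states are allowed.
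\item \textbf{Affine equations.} For a single equation we recover the smooth densities of \cite{Le16} without any quantitative bound on the second matrix.
\end{itemize}

The proof uses geometric measure theory in place of Fourier analysis. We first show that the masses of typical small balls are comparable. This step adapts the tightness argument of Dekking and Host \cite{DH91} for branching random walks. It follows that the solution is quasi-invariant under the partial maps of $F_\xi$. We then prove a nonlinear counterpart of the Weil--Mackey converse to Haar's theorem \cite{Mac57}: such quasi-invariant measures are rectifiable. Here we use the tangent measures of Preiss \cite{Pr87}. The observation that a homogeneous blow-up is a Haar measure follows Mattila \cite{Mat05}, and the treatment of holes is related to the Marstrand--Mattila criterion \cite[Chapter 16]{Mat95}. Those two results assume, respectively, a unique tangent measure and densities of a given integer order. Both properties have to be proved in our setting. Densities with respect to general gauge functions were studied in \cite{Mat79,Pr87}. The final smoothing step is similar in spirit to arguments for stationary measures of random matrix products \cite{BQ18}.

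Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} states the theorems and the three propositions behind them, and Section~\ref{sec:app} contains the applications. The proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:concl} explains why the assumptions are needed.

\section{Preliminaries and Notation}\label{sec:pre}

Let $B(x,r)$ be the closed Euclidean ball and $B_r:=B(0,r)$. A \emph{$k$-plane} is a $k$-dimensional linear subspace $V\subset\R^d$. We write $\pi_V$ for the orthogonal projection onto $V$, and $\lambda_V$ for the Lebesgue measure on $V$ normalized by $\lambda_V(B_1)=1$. The distance between two $k$-planes is $\angle(V,W):=\|\pi_V-\pi_W\|$. It equals the largest distance from a unit vector in either plane to the other plane. Submanifolds are embedded but need not be closed, and analytic means real analytic.

For a finite Borel measure $\mu$ on $\R^d$ let
\[
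\mu(x,r):=\mu(B(x,r)),\qquad \mu_{x,r}(A):=\mu(x+rA).
\]
The image of $\mu$ under a map $g$ is $g_*\mu$. Convergence of measures, and of differences of measures, is tested against continuous functions of compact support. We write $a\asymp b$ if $a/b$ is eventually bounded away from $0$ and $\infty$. The partial derivatives of $F(x,y)$ in $x$ and in $y$ are the matrices $D_1F$ and $D_2F$.

\begin{defn}
A measure $\mu$ is \emph{$k$-rectifiable} if it is carried by countably many graphs of Lipschitz maps $V\to V^\perp$ over $k$-planes $V$, and is absolutely continuous with respect to the Hausdorff measure $\mathcal H^k$. It has the \emph{tangent plane} $V$ at $x$ if $\mu_{x,r}/\mu(x,r)\to\lambda_V$ as $r\to0$.
\end{defn}

Thus $0$-rectifiable means discrete, and $d$-rectifiable means absolutely continuous. We use the following standard facts. For the first two see \cite[Chapters 2, 6 and 15]{Mat95}.
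\begin{itemize}
\item[(P1)] If $\liminf_{r\to0}\rho(z,r)/\mu(z,r)<\infty$ for $\rho$-a.e.\ $z$, then $\rho\ll\mu$. If $w\in L^1(\mu)$, then $\int_{B(z,r)}|w-w(z)|\,\dd\mu=o(\mu(z,r))$ for $\mu$-a.e.\ $z$. In particular $\mu$-a.e.\ point $z$ of a Borel set $E$ is a \emph{density point}: $\mu(B(z,r)\setminus E)=o(\mu(z,r))$.
\item[(P2)] If $\mu(x,r)=O(r^k)$ for $\mu$-a.e.\ $x$, then $\mu\ll\mathcal H^k$. Up to an $\mathcal H^k$-null set, a Lipschitz image of a subset of $\R^k$ is covered by countably many $k$-dimensional $\mathcal C^1$ graphs.
\item[(P3)] A closed subgroup $G\subset\R^d$ is the sum of the largest linear subspace $G^0\subset G$ and the discrete group $G\cap(G^0)^\perp$.
\end{itemize}

\section{Main Results}\label{sec:main}

Let $\xi$ be a random element of an arbitrary measurable space $S$, and let $(s,x,y)\mapsto F_s(x,y)$ be a measurable map from $S\times\R^d\times\R^d$ to $\R^d$. Let $\mu$ be a probability measure on $\R^d$ such that
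\begin{equation}\label{DE}\tag{DE}
X\eqd Z:=F_\xi(X,Y),
\end{equation}
where $X,Y,\xi$ are independent and $X,Y$ have law $\mu$. Further copies of $X$, even infinitely many, may be included in $\xi$, and $F_\xi$ may ignore $Y$. So \eqref{DE} covers a random number of inputs.

\begin{defn}
We consider the following conditions.
\begin{itemize}
\item[(A1)] Almost surely, $F_\xi$ is $\mathcal C^1$ near $(X,Y)$ and $D_1F_\xi(X,Y)$ is invertible.
\item[(A2)] There is a measurable $S_2\subset S$ with $\Prob(\xi\in S_2)>0$ such that $D_2F_\xi(X,Y)$ is invertible almost surely on $\{\xi\in S_2\}$.
\item[(A3)] Almost surely on $\{\xi\in S_2\}$, the map $F_\xi$ is analytic near $(X,Y)$.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Assume {\rm(A1)} and {\rm(A2)}. There is a $k\in\{0,\ldots,d\}$ with the following properties.
\begin{itemize}
\item[(a)] The measure $\mu$ is $k$-rectifiable, and $\mu(x,r)\asymp r^k$ as $r\to0$ for $\mu$-a.e.\ $x$.
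\item[(b)] It has a tangent $k$-plane $V(x)$ at $\mu$-a.e.\ $x$. Almost surely,
\[
D_1F_\xi(X,Y)\,V(X)=V(Z),\qquad\text{and}\qquad D_2F_\xi(X,Y)\,V(Y)=V(Z)\ \text{ if }\xi\in S_2.
\]
\item[(c)] If {\rm(A3)} holds too, then $\mu$ is carried by countably many $k$-dimensional analytic submanifolds and has a density with respect to their surface measure. In particular, $X$ has a Lebesgue density if and only if $\Prob(X\in M)=0$ for every analytic hypersurface $M$.
\end{itemize}
\end{thm}

Part (b) is the practical way to determine $k$. In Section~\ref{sec:app} it reduces the existence of a density to linear algebra.

\begin{rem}\label{systems}
The theorem also applies to irreducible systems. Suppose there are finitely many types, and the variable of each type is a random $\mathcal C^1$ function of $N$ independent variables of random types, where $1\leq N<\infty$ and all $N$ partial derivatives are invertible. Suppose that every type can be reached from every other, and that $\Prob(N\geq2)>0$ for some type.

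Fix a type $\sigma$. Starting from its equation, substitute the equations generation by generation, but never expand an input of type $\sigma$. For some $n$, two inputs of type $\sigma$ are present after $n$ generations with positive probability. Stop at the first generation $\geq n$ at which at least one is present. This happens almost surely. By the chain rule the result is an equation \eqref{DE} for type $\sigma$ that satisfies (A1) and (A2). It satisfies (A3) if the system is analytic.
\end{rem}

Smoothness of the density needs uniform bounds. For a $\mathcal C^\infty$ diffeomorphism $g$ between open subsets of $\R^d$, let $\|g\|_n$ be the supremum of the absolute values of all partial derivatives of $g$ and $g^{-1}$ of orders $1,\ldots,n$.
\begin{itemize}
\item[(A4)] There is an open set $U$, containing the $\delta$-neighborhood of $\supp\mu$ for some $\delta>0$, such that almost surely $F_\xi(\cdot,y)$ and $F_\xi(x,\cdot)$ are $\mathcal C^\infty$ diffeomorphisms of $U$ onto their images for all $x,y\in U$. For every $n$ they satisfy
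\[
\|F_\xi(\cdot,y)\|_n\leq K_n(\xi),\qquad \|F_\xi(x,\cdot)\|_n\leq K_n'(\xi),
\]
where $K_n(\xi)$ has finite moments of all orders and $K'_n(\xi)$ is a finite random variable.
\end{itemize}

\begin{thm}\label{smooth}
Assume {\rm(A4)}. If $X$ has a Lebesgue density, then it has a $\mathcal C^\infty$ density all of whose derivatives are bounded and integrable.
\end{thm}

Theorem~\ref{main} is obtained by passing from \eqref{DE} to a property of null sets.

\begin{defn}
A Borel map $g:\R^d\to\R^d$ \emph{respects} $\mu$ if it is a local $\mathcal C^1$ diffeomorphism at $\mu$-a.e.\ point and $g_*\mu\ll\mu$. We call $\mu$ \emph{quasi-invariant} under a Borel map $F:\R^d\times\R^d\to\R^d$ if $F$ is $\mathcal C^1$ near $\mu\otimes\mu$-a.e.\ point, and $F(\cdot,y)$ and $F(x,\cdot)$ respect $\mu$ for $\mu$-a.e.\ $y$ and $x$.
\end{defn}

\begin{prop}\label{p1}
Assume {\rm(A1)} and {\rm(A2)}. Almost surely $F_\xi(\cdot,Y)$ respects $\mu$. Almost surely on $\{\xi\in S_2\}$, the measure $\mu$ is quasi-invariant under $F_\xi$.
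\end{prop}

\begin{prop}\label{p2}
Let a probability measure $\mu$ be quasi-invariant under some $F$. Then there is a $k$ such that $\mu$ is $k$-rectifiable, and at $\mu$-a.e.\ $x$ it satisfies $\mu(x,r)\asymp r^k$ and has a tangent $k$-plane $V(x)$. If $g$ respects $\mu$, then $Dg(x)V(x)=V(g(x))$ for $\mu$-a.e.\ $x$.
\end{prop}

\begin{prop}\label{p3}
If in Proposition~\ref{p2} the map $F$ is analytic near $\mu\otimes\mu$-a.e.\ point, then $\mu$ is carried by countably many $k$-dimensional analytic submanifolds.
\end{prop}

Theorem~\ref{main} follows by taking $F=F_s$ for one typical $s\in S_2$. For its last assertion, note that an analytic manifold of dimension $k<d$ lies locally in an analytic hypersurface.

\section{Applications}\label{sec:app}

Our examples have the form
\begin{equation}\label{add}
X\eqd Z:=b+\sum_{j=1}^N A_j\,h\big(X^{(j)}\big).
\end{equation}
Here $X$ takes values in an open set $O\subset\R^d$, and $h:O\to\R^d$ is injective and analytic with invertible derivative. The matrices $A_j$ are invertible, and $(N,b,A_1,A_2,\ldots)$ is independent of the independent copies $X^{(j)}$. Throughout this section,
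\[
1\leq N<\infty\ \text{ a.s.},\qquad \Prob(N\geq2)>0.
\]
Conditions (A1)--(A3) hold with $S_2=\{N\geq2\}$. Let $k$ be the dimension from Theorem~\ref{main}.

\begin{lem}\label{addlem}
There is a $k$-plane $W$ such that $h(X)$ has a density on countably many translates of $W$. Almost surely $Dh(Z)A_1W=W$, and $A_1W=A_2W$ if $N\geq2$. If $k=0$, then $X$ is constant.
\end{lem}

\begin{proof}
Let $W(x):=Dh(x)V(x)$. On $\{N\geq2\}$, Theorem~\ref{main}(b) gives $A_1W(X^{(1)})=A_2W(X^{(2)})$. By independence, $W(x)$ is $\mu$-a.e.\ equal to a fixed plane $W$. Hence $W=Dh(Z)V(Z)=Dh(Z)A_1W$. By Theorem~\ref{main}(c), $h(X)$ has a density on countably many connected analytic $k$-manifolds of positive mass. Each has tangent plane $W$ on a set of positive surface measure, hence everywhere. So each lies in a translate of $W$.

Let $k=0$, let $a$ be the largest mass of an atom, and let $\mathcal A$ be the finite set of atoms of mass $a$. Write $Z=A_1h(X^{(1)})+R$. For $x\in\mathcal A$, the probability $\Prob(Z=x\mid A_1,R)$ is at most $a$ and has mean $a$. It therefore equals $a$, which means $x\in A_1h(\mathcal A)+R$. By counting, $\mathcal A=A_1h(\mathcal A)+R$ almost surely. Comparing barycenters shows that $R$ is a function of $A_1$. On $\{N\geq2\}$ this expresses $h(X^{(2)})$ through variables independent of it. So $X$ is constant.
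\end{proof}

\noindent\textbf{1. Belief Propagation.} Take a Galton--Watson tree with offspring number $N$, and an invertible stochastic $q\times q$ matrix $M$ with positive entries. The root receives a uniform color from $\{1,\ldots,q\}$. Each child of a vertex of color $i$ independently receives color $j$ with probability $M_{ij}$. By reverse martingale convergence, the posterior law of the root color, given the tree and the colors in generation $n$, converges to a probability vector $\eta$. Bayes' formula relates it to the corresponding vectors $\eta_j$ of the children:
\[
\eta(i)\ \propto\ \prod_{j=1}^N(M\eta_j)(i).
\]
In particular $\eta$ has positive entries.

Identify the open simplex with $H=\{x\in\R^q:\sum_ix_i=0\}$ by taking logarithms and subtracting their mean. Translates of linear subspaces of $H$ then correspond to exponential families. Let $h:H\to H$ be the map induced by $\eta\mapsto M\eta$. It is bounded, injective and analytic with invertible derivative. Let $X_\sigma\in H$ have the law of $\eta$ given root color $\sigma$. Then
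\begin{equation}\label{bp}
X_\sigma\eqd\sum_{j=1}^Nh\big(X^{(j)}_{\sigma_j}\big),
\end{equation}
where the $\sigma_j$ are independent with law $M_{\sigma,\cdot}$.

The \emph{Potts channel} is $M_{ij}=\lambda\Ind_{\{i=j\}}+(1-\lambda)/q$ with $-1/(q-1)<\lambda<1$ and $\lambda\neq0$. In this case symmetry reduces \eqref{bp} to one equation for $X=X_1$:
\begin{equation}\label{potts}
X\eqd\sum_{j=1}^NA_jh\big(X^{(j)}\big).
\end{equation}
The $A_j$ are independent coordinate permutations, and $A_j$ is uniform among those that send $1$ to $\sigma_j$.

\begin{thm}
{\rm(a)} For every $M$ as above there is a subspace $W\subset H$ such that each $X_\sigma$ has a density on countably many translates of $W$.

{\rm(b)} For the Potts channel, every solution of \eqref{potts} other than $X=0$ has a Lebesgue density on $H$. If $N$ is bounded and $N\geq2$, this density is infinitely differentiable.
\end{thm}

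\begin{proof}
(a) Apply Remark~\ref{systems} to \eqref{bp}. With positive probability the root has at least two children, all of color $\sigma$. On that event $F_\xi(x,y)$ is $h(x)+h(y)$ plus a term depending only on $\xi$. As in the proof of Lemma~\ref{addlem}, $h(X_\sigma)$ has a density on countably many translates of a subspace $W_\sigma$. The law of $X_\sigma$ has the positive density $q\eta(\sigma)$ with respect to the law of $\eta$. So these laws are equivalent, and $W_\sigma=W$ does not depend on $\sigma$. The asserted property passes to independent sums and countable mixtures, and hence to $X_\sigma$.

(b) Every permutation has positive probability. By Lemma~\ref{addlem}, $W$ is therefore invariant under all permutations. These act irreducibly on $H$, so $W=H$ or $W=\{0\}$. In the first case $k=q-1$ and $X$ has a density. In the second case $X$ is a constant $x$. Then \eqref{potts} forces $h(x)$ to be fixed by all permutations, so $h(x)=0$ and $x=0$. If $N\geq2$ is bounded, then $X$ is bounded and (A4) holds on a large ball. Theorem~\ref{smooth} applies.
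\end{proof}

Supercritical trees with leaves, such as the Poisson trees that arise from the sparse stochastic block model, reduce to this case. Only vertices with infinitely many descendants affect $\eta$. Given survival, they form a Galton--Watson tree of the kind above.

\medskip
\noindent\textbf{2. Green Functions.} Add an i.i.d.\ real potential $v$ to the adjacency operator of a Galton--Watson tree. The Green function at the root satisfies
\begin{equation}\label{green}
G\eqd\Big(v-z-\sum_{j=1}^NG^{(j)}\Big)^{-1}.
\end{equation}
For $\operatorname{Im}z>0$ it takes values in the open upper half-plane $\mathbb H$. So does its boundary value at a real energy $z$ in the regime of extended states; see \cite{Kl98}.

\begin{thm}
Let $\operatorname{Im}z\geq0$ and $\Prob(v\neq\operatorname{Re}z)>0$. Every nonconstant $\mathbb H$-valued solution of \eqref{green} has a Lebesgue density on $\C$. The density is infinitely differentiable if $\operatorname{Im}z>0$, $N\geq2$, and $v$ and $N$ are bounded.
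\end{thm}

\begin{proof}
The variable $X=-1/G$ solves \eqref{add} with $h(x)=-1/x$, $A_j=1$ and $b=z-v$. By Lemma~\ref{addlem}, $k\neq0$. If $k=1$, then multiplication by $Z^{-2}$ preserves a real line in $\C$. Hence $Z^2$ is real, and $Z\in\mathbb H$ is purely imaginary. So are all $X^{(j)}$, and taking real parts gives $v=\operatorname{Re}z$ almost surely. This was excluded, so $k=2$. Under the additional assumptions $X$ lies in a compact subset of $\mathbb H$, and (A4) holds.
\end{proof}

The exception is real: if $v=0$, $z$ is purely imaginary and $N$ is not constant, the Green function is nonconstant and purely imaginary, so $k=1$.

\medskip
\noindent\textbf{3. Affine Equations.} Let $h$ be the identity, and absorb all terms with $j\geq3$ into $b$. Their matrices need not be invertible, and there may be infinitely many. By Lemma~\ref{addlem}, the remaining matrices preserve $W$. The image of $X$ in $\R^d/W$ is discrete and solves an equation of the same kind, so it is constant. Hence a solution that lies in no hyperplane has a density. By Theorem~\ref{smooth} the density is smooth if $N\geq2$ and all moments of $\|A_1\|+\|A_1^{-1}\|$ are finite. After ordering the matrices by their least singular values, this contains the smoothness statement of \cite[Theorem 3.3]{Le16} for a single equation.

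\section{Proofs}\label{sec:proofs}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$, and ``a.e.'' refers to $\mu$ or $\mu\otimes\mu$.

\subsection*{Quasi-invariance}

\begin{lem}\label{cover}
For finite measures $\rho,\nu$ on $\R^d$, $r>0$ and $L\geq1$,
\[
\int\frac{\nu(z,Lr)}{\rho(z,r)}\,\rho(\dd z)\leq CL^d\,\nu(\R^d).
\]
\end{lem}

\begin{proof}
Partition $\R^d$ into congruent cubes $Q$ of diameter $r$. For $z\in Q$ we have $\rho(z,r)\geq\rho(Q)$. So the integral over $Q$ is at most the $\nu$-mass of the closed $Lr$-neighborhood of $Q$. Each point lies in at most $CL^d$ of these neighborhoods.
\end{proof}

We use the following localization repeatedly. Suppose $g$ is a local $\mathcal C^1$ diffeomorphism at a.e.\ point. Then almost all of $\R^d$ is covered by countably many open balls $U$ on which $g$ is $\mathcal C^1$ and bi-Lipschitz, with an integer constant $L=L(U)$. For $\rho:=g_*(\mu|_U)$ and $x\in U$,
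\begin{equation}\label{loc}
\rho(g(x),r)\leq\mu(x,Lr)\ \text{ for all }r,\qquad \rho(g(x),r)\geq\mu(x,r/L)\ \text{ for small }r.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p1}]
In this proof $r$ runs through the sequence $2^{-n}$.

\emph{Step 1. The sequences $\mu(Z,r)/\mu(X,r)$ and $\Ind_{\{\xi\in S_2\}}\mu(Z,r)/\mu(Y,r)$ are tight.} Condition on $(\xi,Y)$ and localize $g=F_\xi(\cdot,Y)$. By \eqref{loc} and Lemma~\ref{cover},
\[
\int_U\frac{\mu(g(x),r)}{\mu(x,r)}\,\mu(\dd x)\leq\int\frac{\mu(z,r)}{\rho(z,r/L)}\,\rho(\dd z)\leq CL^d.
\]
Finitely many balls $U$ carry all but an arbitrarily small part of $\mu$. So the first sequence is conditionally tight, and by bounded convergence it is tight. For the second one, condition on $(\xi,X)$.

\emph{Step 2. The sequences $\mu(X,r)/\mu(Z,r)$ and $\mu(Y,r)/\mu(Z,r)$ are tight.} Let $\Phi_r$ be the common distribution function of $-\log\mu(X,r)$, $-\log\mu(Y,r)$ and $-\log\mu(Z,r)$. Let $\theta=\Prob(\xi\in S_2)$, fix $\delta\in(0,1/2)$, and put $\varepsilon=\theta\delta(1-\delta)/2$. By Step 1 there is a $K$, independent of $r$, such that both ratios in that step are at most $e^K$ outside an event of probability $\varepsilon$. Since $X,Y,\xi$ are independent,
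\[
\Phi_r(t-K)\leq(1-\theta)\Phi_r(t)+\theta\,\Phi_r(t)^2+\varepsilon\qquad\text{for all }t.
\]
Hence $\Phi_r(t)-\Phi_r(t-K)\geq\varepsilon$ whenever $\Phi_r(t)\in[\delta,1-\delta]$. Let $t_r=\inf\{t:\Phi_r(t)\geq\delta\}$ and $J=\lceil1/\varepsilon\rceil$. Then $\Phi_r(t_r+JK)>1-\delta$. So each of the three variables lies in $[t_r,t_r+JK]$ with probability at least $1-2\delta$. The length of this interval does not depend on $r$, which proves the claim.

\emph{Step 3.} By Lemma~\ref{cover}, $\mu(X,Lr)/\mu(X,r)$ is tight for each integer $L$. By Step 2, so is $\mu(X,Lr)/\mu(Z,r)$. By Fatou's lemma its lower limit is almost surely finite for all $L$. Condition on $(\xi,Y)$ and localize $g=F_\xi(\cdot,Y)$ again. By \eqref{loc}, $\liminf\rho(z,r)/\mu(z,r)<\infty$ for $\rho$-a.e.\ $z$. Thus $\rho\ll\mu$ by (P1), and so $g_*\mu\ll\mu$. On $\{\xi\in S_2\}$ the same argument applies to $F_\xi(X,\cdot)$.
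\end{proof}

\subsection*{Rectifiability}

Now let $\mu$ be quasi-invariant under $F$. The first lemma says that at any given small scale, $\mu$ looks the same near different points.

\begin{lem}\label{same}
There is a positive nondecreasing function $p$ with $p(2r)=O(p(r))$ as $r\to0$ such that the measures $\nu_{x,r}:=\mu_{x,r}/p(r)$ have the following properties.
\begin{itemize}
\item[(a)] $\mu(x,r)\asymp p(r)$ for a.e.\ $x$.
\item[(b)] If $g$ respects $\mu$, then for a.e.\ $x$ there is a $w\in(0,\infty)$ such that
\[
Dg(x)_*\nu_{x,r}-w\,\nu_{g(x),r}\to0\quad\text{as }r\to0.
\]
\item[(c)] Almost all of $\R^d$ is covered by countably many compact sets $E$ such that
\begin{equation}\label{H}
\nu_{x_n,r_n}-\nu_{x,r_n}\to0\quad\text{whenever }x_n\to x\text{ in }E\text{ and }r_n\to0.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Write $x\approx z$ if for some integer $L$ and all $r\leq1/L$,
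\[
\mu(x,r)\leq L\mu(z,Lr)\quad\text{and}\quad\mu(z,r)\leq L\mu(x,Lr).
\]
This is a Borel equivalence relation. Let $g$ respect $\mu$, localize, and write $\rho=w\mu$. By (P1), for a.e.\ $x\in U$ the point $z=g(x)$ satisfies
\begin{equation}\label{leb}
0<w(z)<\infty,\qquad \int_{B(z,r)}|w-w(z)|\,\dd\mu=o(\mu(z,r)).
\end{equation}
Together with \eqref{loc} this gives $x\approx g(x)$.

(a) By Fubini's theorem, $x\approx F(x,y)\approx y$ for a.e.\ $(x,y)$. Fix $y_0\in\supp\mu$ such that $x\approx y_0$ for a.e.\ $x$, and put $p(r)=\mu(y_0,r)$. One value of $L$ works for all $x$ in a set of positive measure. For these $x$ and small $r$,
\[
\frac{p(2r)}{p(r)}\leq L^2\,\frac{\mu(x,2Lr)}{\mu(x,r/L)}.
\]
Integration over this set and Lemma~\ref{cover} give $p(2r)=O(p(r))$. Now $x\approx y_0$ implies (a). In particular, for a.e.\ $x$ the measures $\nu_{x,r}$ stay bounded on each ball as $r\to0$.

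(b) For a.e.\ $x\in U$, both $x$ and $z=g(x)$ satisfy (a). The measure $\rho_{z,r}$ is the image of $(\mu|_U)_{x,r}$ under $u\mapsto(g(x+ru)-z)/r$. These maps are $L$-bi-Lipschitz, fix $0$, and converge locally uniformly to $Dg(x)$. Hence $\rho_{z,r}/p(r)-Dg(x)_*\nu_{x,r}\to0$. By \eqref{leb}, also $\rho_{z,r}/p(r)-w(z)\nu_{z,r}\to0$.

(c) Apply (b) to $F(\cdot,y)$ and to $F(x,\cdot)$. The resulting statements are measurable in $(x,y)$, since countably many test functions suffice and $w$ is the limit of a ratio of integrals. So both hold for a.e.\ pair. Eliminate $\nu_{F(x,y),r}$ and fix a typical $y$. We obtain measurable functions $a(x)\in(0,\infty)$ and $T(x)=D_1F(x,y)^{-1}D_2F(x,y)$ with
\[
\nu_{x,r}-a(x)\,T(x)_*\nu_{y,r}\to0\quad\text{for a.e.\ }x.
\]
By the theorems of Lusin and Egorov, there are compact sets $E$ of measure arbitrarily close to $1$ on which $a$ and $T$ are continuous and this convergence is uniform for each of the countably many test functions. Since the $\nu_{y,r}$ stay bounded on balls, \eqref{H} follows.
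\end{proof}

Fix such a set $E$ and a density point of $E$ at which Lemma~\ref{same}(a) holds. Almost every point of $\R^d$ arises in this way. Translate the point to $0$, and replace $p(r)$ by the comparable function $\mu(0,r)$. This preserves \eqref{H}.

For sets, we write $E_n\to G$ if every point of $G$ is the limit of a sequence $u_n\in E_n$, and all accumulation points of such sequences lie in $G$. Both approximations are then uniform on bounded sets.

\begin{lem}\label{flat}
There are an integer $k$ and $k$-planes $V_r$ with $\nu_{0,r}-\lambda_{V_r}\to0$ as $r\to0$. If $r_n\to0$ and $V_{r_n}\to V$, then $E/r_n\to V$.
\end{lem}

\begin{proof}
Every sequence $r_n\to0$ has a subsequence along which $\nu_{0,r_n}$ converges. Let $\tau$ be such a limit and $G=\supp\tau$. Since $p(2r)=O(p(r))$, we have $0\in G$. If $x_n\in E$ and $x_n/r_n\to u$, then $\nu_{x_n,r_n}\to\tau(\cdot+u)$. So \eqref{H} gives $\tau(\cdot+u)=\tau$, and in particular $u\in G$. Conversely, every $u\in G$ is such a limit, because $0$ is a density point. Thus $E/r_n\to G$, the set $G$ is a closed subgroup, and $\tau$ is a Haar measure on it. We call $G$ a limit group.

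Let $k$ be the least value of $\dim G^0$ over all limit groups. Call $r$ \emph{flat} if $(E/r)\cap B_1$ lies within distance $1/10$ of some $k$-plane. There are arbitrarily small flat scales. Indeed, take a limit group with $\dim G^0=k$ and, by (P3), an $s>0$ with $G\cap B_s\subset G^0$. Then $sr_n$ is flat for large $n$.

We claim that a limit group along flat scales satisfies
\begin{equation}\label{gap}
\dim G^0=k,\qquad G\cap\{|u|<1\}\subset G^0.
\end{equation}
The set $G\cap\{|u|<1\}$ lies within $1/10$ of some $k$-plane $V$. Hence $G^0\cap V^\perp=\{0\}$, and the minimality of $k$ gives $\dim G^0=k$. Then $\angle(G^0,V)\leq1/10$, so $G\cap\{|u|<1\}$ lies within $1/5$ of $G^0$. The group $G\cap(G^0)^\perp$ therefore has no element with length in $(1/5,1)$. By taking multiples, it has no nonzero element of length less than $1$. This proves \eqref{gap}.

By \eqref{gap} and a subsequence argument, if $r$ is flat and small enough, then $sr$ is flat for all $s\in[1/4,1/2]$. By iteration all small scales are flat. So \eqref{gap} holds for every limit group. Dilates of limit groups are limit groups, and hence every limit group is a $k$-plane $V$. Since $\nu_{0,r}(B_1)=1$, the corresponding limit is $\lambda_V$. Finally, choose $\lambda_{V_r}$ closest to $\nu_{0,r}$ in a metric for the convergence of measures.
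\end{proof}

For fixed $R\geq1$ and $s>0$, the following estimates hold uniformly as $r\to0$ and $x,x'\to0$ in $E$:
\begin{align}
\mu(x+rv,sr)&=(s^k+o(1))\,p(r)&&\text{if }v\in V_r,\ |v|\leq R,\label{e1}\\
\dist(x'-x,V_r)&=o(r)&&\text{if }|x'-x|\leq Rr,\label{e2}\\
\angle(V_{r'},V_r)&=o(1)&&\text{if }r/R\leq r'\leq Rr.\label{e3}
\end{align}
It suffices to check them along sequences with $V_r\to V$. Then $\nu_{x,r}\to\lambda_V$ by \eqref{H}, which gives \eqref{e1}. If $(x'-x)/r\to u$, then $\nu_{x',r}$ tends both to $\lambda_V$ and to $\lambda_V(\cdot+u)$. So $u\in V$, which gives \eqref{e2}. Finally $E/r'\to V$, which gives \eqref{e3}.

The planes $V_r$ could still turn slowly, and $p(r)/r^k$ could still drift to $0$ or $\infty$. The next lemma is used to exclude both.

\begin{lem}\label{holes}
Let $k\geq1$, $r_n\to0$, $\ell_n>0$, $\ell_n/r_n\to0$ and $V_{r_n}\to V$. Suppose that $\angle(V_r,V)\leq1/10$ for all $r\in[\ell_n,r_n]$. Then
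\[
p(\ell_n)\,\ell_n^{-k}\asymp p(r_n)\,r_n^{-k}\qquad\text{and}\qquad V_{\ell_n}\to V.
\]
\end{lem}

\begin{proof}
Let $\pi=\pi_V$, $\pi^\perp=\pi_{V^\perp}$ and $E_n=E\cap B_{3r_n}$. Fix $\varepsilon\in(0,1/10)$ and let $n$ be large. By \eqref{e3}, $\angle(V_r,V)\leq1/5$ for all $r\in[\varepsilon\ell_n,6r_n]$. Applying \eqref{e2} with $r=|x-x'|$ when this is at least $\varepsilon\ell_n$, we get
\begin{equation}\label{cone}
|x-x'|\leq2|\pi(x-x')|+\varepsilon\ell_n\qquad\text{for all }x,x'\in E_n.
\end{equation}

\emph{Step 1. A lower bound for $p$.} Let $\delta\in[\varepsilon\ell_n,r_n]$. Cover $V\cap B_{3r_n}$ by at most $C(r_n/\delta)^k$ sets of diameter $\delta$. By \eqref{cone}, the part of $E_n$ above each set has diameter at most $3\delta$. By \eqref{e1} it has mass at most $Cp(\delta)$. Since $\mu(E_n)\geq p(r_n)/2$,
\begin{equation}\label{low}
p(\delta)\geq c\,(\delta/r_n)^k\,p(r_n).
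\end{equation}

\emph{Step 2. The holes of $\pi E_n$ have small volume.} For $u\in V\cap B_{r_n}$ let $\delta(u)=\dist(u,\pi E_n)$. Since $E/r_n\to V$, we have $\delta(u)=o(r_n)$ uniformly. We claim that
\begin{equation}\label{hole}
H_n:=\{u\in V\cap B_{r_n}:\delta(u)>\varepsilon\ell_n\}\quad\text{satisfies}\quad\mathcal H^k(H_n)=o(r_n^k).
\end{equation}
Let $u\in H_n$ and $\delta=\delta(u)$, and choose $x\in E_n$ with $|\pi x-u|=\delta$. By \eqref{cone} with $x'=0$, we have $|x|\leq2r_n+o(r_n)$. There is a $v\in V_\delta$ with $|v|\leq2$ and $\pi(x+\delta v)=u$. Let $B^u=B(x+\delta v,\delta/2)$. This ball lies in $B_{3r_n}$. It projects onto $V\cap B(u,\delta/2)$, so it misses $E$. By \eqref{e1} and \eqref{low},
\[
\mu(B^u)\geq c\,(\delta(u)/r_n)^k\,p(r_n).
\]
By the $5r$-covering lemma there are points $u_i\in H_n$ such that the balls $B(u_i,\delta(u_i)/2)$ are disjoint and their fivefold enlargements cover $H_n$. The balls $B^{u_i}$ are then disjoint too. Hence
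\[
\mathcal H^k(H_n)\leq C\sum_i\delta(u_i)^k\leq Cr_n^k\,\frac{\mu(B_{3r_n}\setminus E)}{p(r_n)}.
\]
Since $0$ is a density point, \eqref{hole} follows.

\emph{Step 3. An upper bound for $p$.} By \eqref{hole}, the set $(V\cap B_{r_n})\setminus H_n$ contains at least $c(r_n/\ell_n)^k$ points at mutual distances at least $5\ell_n$. Each is within $\ell_n$ of $\pi x$ for some $x\in E_n$. The corresponding balls $B(x,\ell_n)$ are disjoint, lie in $B_{4r_n}$, and have mass at least $p(\ell_n)/2$. So $p(\ell_n)(r_n/\ell_n)^k\leq Cp(r_n)$. With \eqref{low}, this proves the first assertion.

\emph{Step 4. The slope at scale $\ell_n$ vanishes.} Pass to a subsequence along which $V_{\ell_n}$ converges. The limit is the graph of a linear map $T:V\to V^\perp$ with $\|T\|\leq1$, and we must show that $T=0$. Let $e\in V$ be a unit vector and $J=\lfloor r_n/(2\ell_n)\rfloor$. By \eqref{hole} and averaging over $u\in V\cap B_{r_n/2}$, there is a $u$ such that only $o(J)$ of the points
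\[
u_j=u+j\ell_ne,\qquad0\leq j\leq J,
\]
lie in $H_n$. Call the other indices good. For good $j$ choose $x_j\in E_n$ with $|\pi x_j-u_j|\leq\varepsilon\ell_n$.

By \eqref{cone}, $|x_{j'}-x_j|\leq3(j'-j)\ell_n$ for good $j<j'$. If $j$ and $j+1$ are both good, then \eqref{e2} gives, uniformly in $j$,
\[
|\pi^\perp(x_{j+1}-x_j)-\ell_nTe|\leq(2\varepsilon+o(1))\ell_n.
\]
Sum the increments between successive good indices, from the first one, $j_0$, to the last one, $j_1$. The steps that skip an index contribute $o(J)\ell_n$ in total. Thus
\[
|\pi^\perp(x_{j_1}-x_{j_0})-J\ell_nTe|\leq2\varepsilon J\ell_n+o(r_n).
\]
But $\pi^\perp(x_{j_1}-x_{j_0})=o(r_n)$, since $E/r_n\to V$. Therefore $|Te|\leq2\varepsilon$. As $\varepsilon$ and $e$ were arbitrary, $T=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
If $k=0$, then \eqref{e2} shows that $0$ is isolated in $E$. Being a density point, it is an atom, and $p(r)\asymp1$.

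Let $k\geq1$, and suppose that $V_r$ does not converge as $r\to0$. Then there are $\alpha\in(0,1/20)$ and $r_n\to0$ such that the sets
\[
I_n=\{r<r_n:\angle(V_r,V_{r_n})>\alpha\}
\]
are nonempty. We may assume that $V_{r_n}$ converges. Choose $\ell_n\in I_n$ with $\ell_n>\frac12\sup I_n$. By \eqref{e3}, $\ell_n/r_n\to0$, and $\angle(V_r,V_{r_n})\leq\alpha+o(1)$ for $r\in[\ell_n,r_n]$. Lemma~\ref{holes} gives $\angle(V_{\ell_n},V_{r_n})\to0$, a contradiction.

So $V_r\to V$ for some $V$, which is the tangent plane at $0$. Lemma~\ref{holes} now applies whenever $r_n\to0$ and $\ell_n/r_n\to0$. If $p(r)/r^k$ were not bounded away from $0$ and $\infty$, we could choose $\ell_n$ so as to violate its first assertion. Hence $p(r)\asymp r^k$. By \eqref{e2}, $|\pi_{V^\perp}(x-x')|\leq|\pi_V(x-x')|$ for all $x,x'\in E$ near $0$. So near $0$ the set $E$ lies in a Lipschitz graph over $V$.

This holds at almost every point of each of the sets $E$. By Lemma~\ref{same}(a), the value of $k$ is the same at all these points. Countably many of the neighborhoods cover them, and (P2) shows that $\mu$ is $k$-rectifiable. Finally, let $r\to0$ along a subsequence in Lemma~\ref{same}(b). Then $Dg(x)_*\lambda_{V(x)}$ is a positive multiple of $\lambda_{V(g(x))}$, which is the last assertion.
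\end{proof}

\subsection*{Analytic manifolds}

We will show that the tangent planes of $\mu$ belong to an analytic foliation. This alone does not put $\mu$ on countably many leaves, because a $\mathcal C^1$ function can be injective and still have derivative zero on a set of positive measure. The following lemma closes this gap. In it, measure means Lebesgue measure and is written $|\cdot|$.

\begin{lem}\label{rigid}
Let $P\subset\R^k\times\R^k$ have positive measure. Let $\omega$ be an $\R^k$-valued $\mathcal C^1$ map on a neighborhood of $P$, with $D_1\omega$ and $D_2\omega$ invertible on $P$. Let $f$ and $f^*$ be $\R^l$-valued $\mathcal C^1$ maps on open subsets of $\R^k$. Assume that for all $(u,v),(u',v)\in P$ we have $Df(u)=0$, $Df^*(\omega(u,v))=0$ and
\[
\tfrac12|f(u)-f(u')|\leq|f^*(\omega(u,v))-f^*(\omega(u',v))|\leq2|f(u)-f(u')|.
\]
Then $f$ is constant on a set of positive measure contained in the first projection of $P$.
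\end{lem}

\begin{proof}
Work near a Lebesgue density point $(u_0,v_0)\in P$. There the equation $w=\omega(u,v)$ is equivalent to $u=\omega^*(w,v)$ for a $\mathcal C^1$ map $\omega^*$. The set $P^*=\{(\omega(u,v),v):(u,v)\in P\}$ has the density point $(\omega(u_0,v_0),v_0)$. The hypotheses are symmetric in the starred and unstarred objects.

Let $\varepsilon>0$ be small, depending only on $k$. Make affine changes of the variables $u,v,w$, including a large common dilation. We may then assume that on $B_1\times B_2$ the maps $\omega$ and $\omega^*$ are $\varepsilon$-close in $\mathcal C^1$ to $u+v$ and $w-v$. We may also assume that $P$ and $P^*$ each miss at most measure $\varepsilon^2$ of $B_1\times B_2$, and that $f$ and $f^*$ are Lipschitz on $B_1$. Let
\[
A=\big\{u\in B_1:|\{v\in B_2:(u,v)\notin P\}|\leq\varepsilon\big\},
\]
and define $A^*$ from $P^*$ in the same way. Then $|B_1\setminus A|\leq\varepsilon$ and $|B_1\setminus A^*|\leq\varepsilon$. Also $Df=0$ on $A$ and $Df^*=0$ on $A^*$.

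Let $\Lambda$ and $\Lambda^*$ be the Lipschitz constants of $f|_A$ and $f^*|_{A^*}$. By Kirszbraun's theorem, $f^*|_{A^*}$ has a $\Lambda^*$-Lipschitz extension $\psi$ to $\R^k$. At almost every point of $A^*$ we have $D\psi=Df^*=0$. Hence
\begin{equation}\label{small}
\int_{B_1}\|D\psi\|\leq\varepsilon\Lambda^*.
\end{equation}

Let $u,u'\in A$ with $|u-u'|\leq1/4$. Put $u_t=u+t(u'-u)$ for $t\in[0,1]$, and $Q=B(-u,1/2)$. Each map $\omega(u_t,\cdot)$ sends $Q$ injectively into $B_1$, with Jacobian at least $1/2$. So for all $v\in Q$ outside a set of measure $6\varepsilon\leq|Q|/2$, we have $(u,v),(u',v)\in P$ and $\omega(u,v),\omega(u',v)\in A^*$. Therefore
\[
\frac{|Q|}4\,|f(u)-f(u')|\leq\int_Q|\psi(\omega(u',v))-\psi(\omega(u,v))|\,\dd v\leq4|u-u'|\int_{B_1}\|D\psi\|.
\]
For smooth $\psi$, the second inequality follows by differentiating in $t$ and substituting $w=\omega(u_t,v)$. It extends to Lipschitz $\psi$ by mollification.

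For small $\varepsilon$, every point of $B_1$ is within $1/20$ of $A$. So any two points of $A$ are joined by a chain in $A$ of at most $20$ steps of length at most $1/4$. With \eqref{small} we obtain $\Lambda\leq C_k\varepsilon\Lambda^*$, where $C_k$ depends only on $k$. By symmetry, $\Lambda^*\leq C_k\varepsilon\Lambda$. If $C_k\varepsilon<1$, then $\Lambda=0$, and $f$ is constant on $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p3}]
The case $k=0$ is trivial, so let $k\geq1$. Let $m\leq d$ be the least dimension of an analytic submanifold of positive mass. Then $m\geq k$, since $\mu\ll\mathcal H^k$.

\emph{Step 1. Countably many analytic $m$-manifolds carry $\mu$.} Let $\Sigma$ be a countable union of such manifolds with maximal mass. Suppose $g$ respects $\mu$ and is an analytic diffeomorphism on an open set $U$. Then $g(\Sigma\cap U)$ and $U\cap g^{-1}\Sigma$ are also such unions, so they lie in $\Sigma$ up to null sets. As $g_*\mu\ll\mu$, it follows that $\Ind_\Sigma(g(x))=\Ind_\Sigma(x)$ for a.e.\ $x\in U$. Hence $\Ind_\Sigma(x)=\Ind_\Sigma(F(x,y))=\Ind_\Sigma(y)$ for a.e.\ $(x,y)$, and $\mu(\Sigma)=1$.

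It remains to exclude $m>k$, which we now assume.

\emph{Step 2. An identity principle.} The zero set of a nonzero analytic function on a connected $m$-manifold is covered by countably many analytic $(m-1)$-manifolds. Indeed, at each zero the function or one of its partial derivatives vanishes and has nonzero gradient. So the zero set is $\mu$-null. By Fubini's theorem, if $M_1,M_2$ are connected analytic $m$-manifolds, then two analytic maps on $M_1\times M_2$ that agree on a set of positive $\mu\otimes\mu$-measure agree everywhere.

Since $F_*(\mu\otimes\mu)\ll\mu$, there are analytic $m$-manifolds $M_1,M_2,M_3$ such that $F(x,y)\in M_3$ on a subset of $M_1\times M_2$ of positive measure. To \emph{shrink} means to pick a typical point $(x_0,y_0)$ of the set of positive measure at hand, and to replace the $M_i$ by small connected neighborhoods of $x_0$, $y_0$ and $F(x_0,y_0)$. The set keeps positive measure under this operation. Shrink, and apply the identity principle to local equations of $M_3$. This gives $F(M_1\times M_2)\subset M_3$. From now on we regard $F$ as an analytic map $M_1\times M_2\to M_3$. We may assume that its partial derivatives are invertible and that each $F(\cdot,y)$ is injective.

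\emph{Step 3. Analytic plane fields.} At density points of $M_i$, the tangent plane of $\mu$ is contained in that of $M_i$. By Proposition~\ref{p2},
\[
D_1F(x,y)\,V(x)=D_2F(x,y)\,V(y)=V(F(x,y))\quad\text{for a.e.\ }(x,y).
\]
For a typical $y_1\in M_2$, the field $V_1(x):=D_1F(x,y_1)^{-1}D_2F(x,y_1)V(y_1)$ is analytic on $M_1$ and equals $V$ a.e. In the same way we obtain an analytic field $V_2$ on $M_2$. Let $V_3$ be the image of $V_1$ under $F(\cdot,y_1)$. It is an analytic field on an open subset of $M_3$, and it equals $V$ almost everywhere with respect to $\rho_{y_1}$, where $\rho_y:=F(\cdot,y)_*(\mu|_{M_1})$.

Let $\rho=\int_{M_2}\rho_y\,\mu(\dd y)$. For a.e.\ $y$, the measure $\rho_y$ is absolutely continuous with respect to $\mu$ and vanishes on $\{\dd\rho/\dd\mu=0\}$. So we may assume $\rho_{y_1}\ll\rho$, and then $V_3=V$ on a set of positive $\rho$-measure. Consequently
\begin{equation}\label{inv}
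D_1F(x,y)\,V_1(x)=D_2F(x,y)\,V_2(y)=V_3(F(x,y))
\end{equation}
on a set of positive measure. After shrinking, \eqref{inv} holds everywhere.

\emph{Step 4. The fields are integrable.} Let $a,b$ be smooth local sections of $V_3$. Lift them to the vector fields
\[
\tilde a=\big((D_1F)^{-1}(a\circ F),\,0\big),\qquad\tilde b=\big(0,\,(D_2F)^{-1}(b\circ F)\big)
\]
on $M_1\times M_2$. By \eqref{inv}, $\tilde a=\sum_i\alpha_i(x,y)e_i(x)$ and $\tilde b=\sum_j\beta_j(x,y)e_j'(y)$ for local frames $(e_i)$ of $V_1$ and $(e'_j)$ of $V_2$. Since $[e_i,e_j']=0$, the Lie bracket $[\tilde a,\tilde b]$ lies in $V_1\oplus V_2$. The derivative of $F$ maps it to $[a,b]\circ F$. So $[a,b]$ lies in $V_3$ on the open set $F(M_1\times M_2)$.

Shrink around a point $(x_0,y_0)$. By the Frobenius theorem there is an analytic submersion $\phi:M_3\to\R^{m-k}$ with $\ker D\phi=V_3$. By \eqref{inv}, all the submersions $\phi_y:=\phi\circ F(\cdot,y)$ have kernel $V_1$. In a product chart in which $\phi_{y_0}$ is the second coordinate, $\phi_y(x)$ is therefore a function of $\phi_{y_0}(x)$ and $y$. Its derivative in the first argument is the identity at $y=y_0$. After shrinking further around the same point,
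\begin{equation}\label{bil}
\tfrac12|\phi_{y_0}(x)-\phi_{y_0}(x')|\leq|\phi_y(x)-\phi_y(x')|\leq2|\phi_{y_0}(x)-\phi_{y_0}(x')|
\end{equation}
for all $x,x'\in M_1$ and $y\in M_2$.

\emph{Step 5. Some leaf has positive mass.} Use charts to identify the $M_i$ with open subsets of $\R^m$. By (P2), $\mu|_{M_i}$ is carried by countably many $k$-dimensional $\mathcal C^1$ graphs. It has a density on each of them, and their tangent planes agree with $V$ almost everywhere. Hence there are graph parametrizations $\gamma_i$, from open subsets of $\R^k$ into $M_i$, and a set $P\subset\R^k\times\R^k$ of positive Lebesgue measure such that for all $(u,v)\in P$:
\begin{itemize}
\item $F(\gamma_1(u),\gamma_2(v))=\gamma_3(w)$ for some $w$;
\item the tangent planes of the three graphs at these points are $V_1$, $V_2$ and $V_3$;
\item the density of $\mu$ on the first graph is positive at $\gamma_1(u)$.
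\end{itemize}
Let $\pi$ be the linear map with $\pi\circ\gamma_3=\mathrm{id}$ given by the graph, and put
\[
\omega(u,v)=\pi F(\gamma_1(u),\gamma_2(v)),\qquad f=\phi_{y_0}\circ\gamma_1,\qquad f^*=\phi\circ\gamma_3.
\]
By \eqref{inv} and \eqref{bil}, Lemma~\ref{rigid} applies. So some level set of $\phi_{y_0}$ has positive mass. This level set is an analytic manifold of dimension $k<m$, contrary to the choice of $m$.
\end{proof}

\subsection*{Smoothness}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Let $f$ be the density and fix $n$. Let $W^{n,1}$ be the space of functions with integrable weak derivatives up to order $n$. Choose a smooth $\chi:\R^d\to[0,1]$ with bounded derivatives, supported in $U$ and equal to $1$ on $\supp\mu$. For a diffeomorphism $g$ defined on $U$, let
\[
T_g\psi:=\big((\chi\psi)\circ g^{-1}\big)\,|\det Dg^{-1}|,
\]
extended by zero outside $g(U)$. The operator $T_g$ has norm at most $1$ on $L^1$. By the chain rule, its norm on $W^{n,1}$ is bounded by a fixed polynomial in $\|g\|_{n+1}$. So by (A4) both norms of $T_{F_\xi(\cdot,y)}$ are bounded, for all $y\in U$, by one integrable random variable $K$.

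Let $\Omega=\{K'_{n+1}(\xi)\leq t\}$ and $\varphi\in\mathcal C_c^\infty(\R^d)$. In \eqref{DE}, split the density of $Y$ into $\Ind_\Omega\chi\varphi$ and $f-\Ind_\Omega\chi\varphi$. This gives $f=f_0+Rf$, where
\[
f_0=\E\Big[\Ind_\Omega\int_U\big(T_{F_\xi(x,\cdot)}\varphi\big)f(x)\,\dd x\Big],\qquad
R\psi=\E\int_U\big(T_{F_\xi(\cdot,y)}\psi\big)\,(f-\Ind_\Omega\chi\varphi)(y)\,\dd y.
\]
By the definition of $\Omega$, we have $f_0\in W^{n,1}$. On both $L^1$ and $W^{n,1}$, the norm of $R$ is at most $\E[K]\,\|f-\varphi\|_1+\E[K\Ind_{\Omega^c}]$. Choose $\varphi$ and $t$ so that this is at most $1/2$. Then $f=\sum_{j\geq0}R^jf_0$ in $L^1$, and the series converges in $W^{n,1}$. Thus $f\in W^{n,1}$ for every $n$, and the Sobolev embedding theorem completes the proof.
\end{proof}

\section{Conclusion and Remarks}\label{sec:concl}

Branching, together with invertible derivatives, rules out fractal solutions in every dimension. The following examples show what the individual assumptions are for.

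\textbf{Condition (A1).} Some dependence on the input is needed, since every law solves an equation $X\eqd\xi$. Differentiability cannot be replaced by a bi-Lipschitz condition on the support. Identify the middle-thirds Cantor set with the group $(\mathbb Z/2\mathbb Z)^{\mathbb N}$. Addition in this group is bi-Lipschitz in each variable and extends to a Lipschitz function $F$ on $\R^2$. The Cantor measure solves $X\eqd F(X,Y)$ and has dimension $\log2/\log3$.

\textbf{Condition (A2).} The Cantor measure also solves $X\eqd(X+2B)/3$, where $B$ is a fair bit. So branching is essential. Pair this variable with an independent Gaussian one, which solves $X\eqd(X+Y)/\sqrt2$. The result is a solution in $\R^2$ of non-integer dimension for which $D_2F$ has rank one. Hence invertibility in (A2) cannot be weakened to $D_2F\neq0$.

\textbf{The form of the conclusion.} The dimension is not determined by the equation, since every centered Gaussian law on $\R^d$, of any rank, solves $X\eqd(X+Y)/\sqrt2$. More than one connected manifold may be needed: add a coordinate that is a fair sign and solves $X\eqd XY$. Example \eqref{ex} shows that the manifolds can be transcendental even if the equation is algebraic.

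\textbf{Further directions.} Mei and Liu \cite{ML24} allow singular matrices in certain affine equations, and that case is not covered here. It would be interesting to find a nonlinear theorem in which invertibility is replaced by the requirement that every direction is influenced by many inputs from deep generations. We also do not know whether Theorem~\ref{main}(c) remains true with ``analytic'' replaced by ``$\mathcal C^\infty$'' throughout.

\begin{thebibliography}{99}

\bibitem{AB05} D.~J. Aldous and A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.} 15 (2005), 1047--1110.

\bibitem{BQ18} Y.~Benoist and J.-F. Quint. On the regularity of stationary measures. \emph{Israel J. Math.} 226 (2018), 1--14.

\bibitem{DM18} E.~Damek and S.~Mentemeier. Absolute continuity of complex martingales and of solutions to complex smoothing equations. arXiv:1804.02209.

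\bibitem{DH91} F.~M. Dekking and B.~Host. Limit distributions for minimal displacement of branching random walks. \emph{Probab. Theory Related Fields} 90 (1991), 403--426.

\bibitem{FJ00} J.~A. Fill and S.~Janson. Smoothness and decay properties of the limiting Quicksort density function. In \emph{Mathematics and Computer Science (Versailles, 2000)}, Birkh\"auser, 2000, 53--64.

\bibitem{Kl98} A.~Klein. Extended states in the Anderson model on the Bethe lattice. \emph{Adv. Math.} 133 (1998), 163--184.

\bibitem{Le16} K.~Leckey. On densities for solutions to stochastic fixed point equations. arXiv:1604.05787.

\bibitem{Liu01} Q.~Liu. Asymptotic properties and absolute continuity of laws stable by random weighted mean. \emph{Stochastic Process. Appl.} 95 (2001), 83--107.

\bibitem{LPP97} R.~Lyons, R.~Pemantle and Y.~Peres. Unsolved problems concerning random walks on trees. In \emph{Classical and Modern Branching Processes}, Springer, 1997, 223--238.

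\bibitem{Mac57} G.~W. Mackey. Borel structure in groups and their duals. \emph{Trans. Amer. Math. Soc.} 85 (1957), 134--165.

\bibitem{Mat79} P.~Mattila. Densities of measures on the real line. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 4 (1979), 53--61.

\bibitem{Mat95} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Mat05} P.~Mattila. Measures with unique tangent measures in metric groups. \emph{Math. Scand.} 97 (2005), 298--308.

\bibitem{ML24} J.~Mei and Q.~Liu. Support, absolute continuity and harmonic moments of fixed points of the multivariate smoothing transform. arXiv:2412.21173.

\bibitem{MM06} M.~M\'ezard and A.~Montanari. Reconstruction on trees and spin glass transition. \emph{J. Stat. Phys.} 124 (2006), 1317--1350.

\bibitem{MNZ24} N.~M\"uller, R.~Neininger and H.~Zhu. Random $2$-SAT: The set of atoms of the limiting empirical marginal distribution. arXiv:2410.17749.

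\bibitem{Pe01} A.~Perlin. \emph{Probability Theory on Galton--Watson Trees}. Ph.D. thesis, MIT, 2001.

\bibitem{Pr87} D.~Preiss. Geometry of measures in $\R^n$: distribution, rectifiability, and densities. \emph{Ann. of Math.} 125 (1987), 537--643.

\bibitem{Roe91} U.~R\"osler. A limit theorem for ``Quicksort''. \emph{RAIRO Inform. Th\'eor. Appl.} 25 (1991), 85--100.

\bibitem{Sly11} A.~Sly. Reconstruction for the Potts model. \emph{Ann. Probab.} 39 (2011), 1365--1406.

\bibitem{YP22} Q.~Yu and Y.~Polyanskiy. Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. arXiv:2211.15242.

\end{thebibliography}

\end{document}
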